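\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mZ}{\mathcal{Z}}
\DeclareMathOperator{\ex}{ex}

\title{The typical structure of sets with small iterated sumset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $h\ge2$. We show that a uniformly random $k$-subset of $\{1,\dots,n\}$ whose $h$-fold sumset has at most $m$ elements lies, with high probability, in an arithmetic progression of length $m/h+o(m)$. When $n$ is polynomial in $k$, this holds up to $m=o(k^h/\log n)$. For $h\ge3$ and large $n$ there is a second obstruction, and we identify the correct range for all $n\ge m^2$. We also prove a transference theorem which turns extremal bounds for an arbitrary linear form into counting results. Finally, we show that the $h$-fold sumset of a $p$-random subset of $\N$ misses $m$ integers with probability $(1-p)^{m/h}\exp(\Theta(p^{-1/(h-1)}))$, for small $p$ and all $m\ge p^{-h/(h-1)}$. This solves a problem of Nenadov and Verlinde.
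\end{abstract}

\section{Introduction}

For a set $A$ of integers and $h\ge2$, the \emph{$h$-fold sumset} of $A$ is
\[ hA=\{a_1+\dots+a_h : a_1,\dots,a_h\in A\}. \]
If $|A|=k$, then $|hA|$ lies between $hk-h+1$ and roughly $k^h/h!$. Freiman's theorem \cite{Freiman} describes every set near the bottom of this range. Higher up, a description of \emph{all} sets is out of reach, but one can still count the sets and ask what \emph{most} of them look like. Every subset of an arithmetic progression of length $m/h$ satisfies $|hA|\le m$, and the question is when these examples dominate.

The case $h=2$ has received much attention, starting with Green's work on random Cayley graphs \cite{Green}. Alon, Balogh, Morris and Samotij \cite{ABMS} conjectured that $e^{o(k)}\binom{\lambda k/2}{k}$ of the $k$-subsets of $[n]=\{1,\dots,n\}$ satisfy $|2A|\le\lambda k$. A construction of Morris (see \cite{Campos}) limits this to $\lambda=O(k/\log n)$. The estimate was proved by Green and Morris \cite{GM} for bounded $\lambda$, by Campos \cite{Campos} for $\lambda=o(k/\log^3n)$, and by Liu, Mattos and Szab\'o \cite{LMS} for $\lambda=o(k/\log^2n)$. Campos, Dahia and Marciano \cite{CDM} found the count for $\lambda$ up to a small power of $k$, including the case $k=\Theta(\log n)$. That a typical set lies entirely in a progression of length $(1+o(1))\lambda k/2$ was shown by Campos, Collares, Morris, Morrison and Souza \cite{CCMMS} for small $\lambda$. Nenadov and Verlinde \cite{NV} extended this to $\lambda=o(k^{1/4}/\log^{1/2}n)$ and conjectured it for $\lambda=o(k/\log n)$.

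For $h\ge3$, most of the range is of a different nature. Once $m\ge k^2$, the condition $|hA|\le m$ gives no useful bound on $|2A|$, so results about small doubling do not apply. Our first theorem covers every $h$.

\begin{thm}\label{thm:typical}
Fix $h\ge2$ and let $k\to\infty$. Let $m=\lambda k\le n$, where $\lambda\ge2h$, and suppose that
\begin{equation}\label{eq:range}
\lambda\log n=o(k^{h-1})\qquad\text{and}\qquad \lambda^{1/(h-1)}\log n=o(k\log\lambda).
\end{equation}
Then there are $e^{o(k)}\binom{m/h}{k}$ sets $A\subseteq[n]$ with $|A|=k$ and $|hA|\le m$. With high probability, a uniformly random such set is contained in an arithmetic progression of length $m/h+o(m)$.
\end{thm}

The second condition in \eqref{eq:range} follows from the first if $n\le k^{O(1)}$, so in that case the theorem reaches to within a logarithmic factor of the largest possible size of $hA$. It also follows from the first if $h=2$, which is the setting of the conjectures above. For $h\ge3$ and large $n$ it is a separate restriction, caused by sets of high Freiman dimension. Neither $o(\cdot)$ can be replaced by a large constant.

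\begin{prop}\label{prop:optimal}
For every $h\ge2$ there is $C$ such that the following holds. Let $m=\lambda k$ with $C\le\lambda\le k^{h-1}$, and let $n\ge m^2$. Suppose that $\lambda\log n\ge Ck^{h-1}$ or $\lambda^{1/(h-1)}\log n\ge Ck\log\lambda$. Then at least $e^k\binom{m/h}{k}$ of the $k$-sets $A\subseteq[n]$ satisfy $|hA|\le m$, and at most an $e^{-k}$ fraction of them lie in an arithmetic progression of length $2m/h$.
\end{prop}

\paragraph{General linear forms.}
The counting part of Theorem \ref{thm:typical} comes from a general principle. Let $L(x_1,\dots,x_h)=u_1x_1+\dots+u_hx_h$, where $h\ge2$ and the $u_i$ are non-zero integers. Put $\sigma=\sum|u_i|$ and $L(A)=\{L(a):a\in A^h\}$. For a finite set $Y$, let
\[ \ex(Y,m)=\max\{|C|: C\subseteq Y,\ |L(C)|\le m\}. \]

\begin{thm}\label{thm:transfer}
Fix $L$ and $c>0$, and let $k\to\infty$. Let $Y$ be an $n$-element subset of a torsion-free abelian group. Suppose that $\ex(Y,m)\ge\max\{2k,cm\}$ and
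\begin{equation}\label{eq:range2}
m\log n=o(k^h)\qquad\text{and}\qquad m^{1/h}\log n=o(k\log k).
\end{equation}
Then the number of $k$-sets $A\subseteq Y$ with $|L(A)|\le m$ lies between
\[ \binom{\ex(Y,m)}{k}\qquad\text{and}\qquad e^{o(k)}\binom{\ex(Y,m+o(m))}{k}. \]
\end{thm}

Again the second condition is redundant when $n\le k^{O(1)}$. As an example, Bukh \cite{Bukh} proved that $|L(C)|\ge\sigma|C|-o(|C|)$ for finite $C\subseteq\Z$ whenever $\gcd(u_1,\dots,u_h)=1$. Intervals attain this bound, so we obtain the following.

\begin{cor}
If $\gcd(u_1,\dots,u_h)=1$, $2\sigma k\le m\le n$ and \eqref{eq:range2} holds, then $e^{o(k)}\binom{m/\sigma}{k}$ of the $k$-sets $A\subseteq[n]$ satisfy $|L(A)|\le m$.
\end{cor}

We do not determine the typical structure for general $L$. Nor do we claim that the second condition in \eqref{eq:range2} is optimal.

\paragraph{Sumsets of random sets.}
Let $A$ be a $p$-random subset of $\N=\{1,2,\dots\}$, meaning that elements are included independently with probability $p$. Green and Morris \cite{GM} proved that
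\begin{equation}\label{eq:GM}
\Pr\big(|\N\setminus2A|\ge m\big)\le(1-p)^{m/2-\eps m}
\end{equation}
for fixed $p,\eps>0$ and large $m$. After further work in \cite{CCMMS}, Nenadov and Verlinde \cite{NV} obtained \eqref{eq:GM} for $p\ge C\log(1/\eps)/\sqrt{\eps^3m}$, and asked for the optimal dependence on $\eps$. We find the order of the error term for every $h$. It does not depend on $m$.

\begin{thm}\label{thm:missing}
For every $h\ge2$ there are $c,C>0$ such that the following holds. Let $0<p\le1/2$, let $m\ge p^{-h/(h-1)}$ be an integer, and let $A\subseteq\N$ be $p$-random. Then
\[ c\exp\big(cp^{-1/(h-1)}\big)\le\frac{\Pr(|\N\setminus hA|\ge m)}{(1-p)^{m/h}}\le\exp\big(Cp^{-1/(h-1)}\big). \]
The upper bound holds for all $m\ge1$.
\end{thm}

Thus \eqref{eq:GM} holds for $C'/\sqrt{\eps m}\le p\le1/2$, and this is best possible up to the constant $C'$.

\paragraph{Structure of the paper.}
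In Section \ref{sec:relations} we show that there are $O(m/k)^k$ sets of size $k$ with $|L(A)|\le m$. As in \cite{KL,Green}, a set is described by the linear span of its additive relations. We count these spans by bounding from below the probability that randomly guessed relations generate a given one. For $h=2$, a bound of this shape was proved by a different method by Conlon, Fox, Pham and Yepremyan \cite{CFPY}.

In Section \ref{sec:containers} we turn this rough bound into containers of asymptotically optimal size, which gives Theorem \ref{thm:transfer}. Containers were first used for this problem in \cite{Campos}. Ours come from an entropy argument: after a few elements of a random set are revealed, the next ones are nearly independent. This kind of conditioning was used for lower tails by Kozma and Samotij \cite{KS}.

Theorems \ref{thm:missing} and \ref{thm:typical} are proved in Sections \ref{sec:missing} and \ref{sec:typical}. As in \cite{CCMMS,NV}, containers place most of the set in a progression, and the remaining elements are charged for the sums they create. We show that each of them creates many \emph{uniquely represented} sums. Deleting these elements therefore frees up part of the budget, which we spend on shifting or stretching the rest of the set.

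\section{Preliminaries}

For real $a,b$, the symbols $[a,b]$ and $(a,b]$ denote intervals of integers, and $[b]=[1,b]$. Logarithms are natural. Constants may depend on $h$ and $L$. We write $\alpha\gg\beta$ to mean that the constant $\beta>0$ is small enough in terms of $\alpha$ and all earlier constants. The sum of the elements of $B$ is denoted $\Sigma B$. We freely use the inequalities of Chernoff, Janson and Azuma--McDiarmid, see \cite[Chapter 2]{JLR}.

\paragraph{Additive combinatorics.}
The Pl\"unnecke--Ruzsa inequality (see \cite{TV}) states that for finite non-empty sets $X,B$,
\begin{equation}\label{eq:PR}
|B+X|\le K|B|\quad\text{implies}\quad|iX-jX|\le K^{i+j}|B|.
\end{equation}
Matolcsi and Ruzsa \cite{MR} proved that a finite set $X$ of affine dimension $e$ in a real vector space satisfies $|hX|\ge(|X|-\frac{h-1}{h}e)\binom{e+h-1}{h-1}$. For $h=2$ this is Freiman's lemma. In particular, if $X$ contains $d$ affinely independent points, then
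\begin{equation}\label{eq:MR}
|hX|\ge d^{h-1}|X|/h!.
\end{equation}

\begin{lem}\label{lem:stability}
If $C\subseteq\Z$ is finite and $|hC|\le h|C|+b$, where $0\le b\le|C|-h-2$, then $C$ lies in an arithmetic progression of length at most $|C|+b+h$.
\end{lem}
\begin{proof}
We have $|2C|\le|hC|-(h-2)(|C|-1)\le2|C|+b+h-2\le3|C|-4$. By Freiman's $3k-4$ theorem \cite{Freiman}, $C$ lies in a progression of length at most $|2C|-|C|+1$.
\end{proof}

For sums of two sets the next lemma is due to Shao \cite{Shao}. The digraph in the proof is that of Kr\'al', Serra and Vena \cite{KSV}.

\begin{lem}\label{lem:removal}
For all $\beta,\Lambda>0$ there is $\eta>0$ such that the following holds. Let $X,S$ be finite subsets of a torsion-free abelian group with $|S|\le\Lambda|X|$. Suppose that $L(x)\in S$ for all but $\eta|X|^h$ tuples $x\in X^h$. Then some $C\subseteq X$ satisfies $|X\setminus C|\le\beta|X|$ and $|L(C)|\le|S|+\beta|X|$.
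\end{lem}
\begin{proof}
Let $X'$ consist of those $x\in X$ for which $L(x,y)\notin S$ for at most a third of all $y\in X^{h-1}$. Then $|X\setminus X'|\le3\eta|X|$. If $x,x'\in X'$, then $L(x,y),L(x',y)\in S$ for at least a third of all $y$. The map $y\mapsto L(x,y)$ is at most $|X|^{h-2}$-to-one, so $u_1(x-x')$ is a difference of two elements of $S$ in at least $|X|/3$ ways. Hence $|X'-X'|\le3\Lambda^2|X|$. By \eqref{eq:PR}, the sets
\[ V_i=\{x_0+u_1x_1+\dots+u_ix_i : x_0,\dots,x_i\in X'\}\qquad(0\le i\le h) \]
have size $O_\Lambda(|X|)$.

Form a digraph on disjoint copies of these sets. For $v\in V_{i-1}$ and $x\in X'$, put an arc labelled $x$ from $v$ to $v+u_ix\in V_i$. For $v\in V_h$ and $v'\in V_0$ with $v-v'\notin S$, put an arc labelled $v-v'$ from $v$ to $v'$. There are at most $\eta|X|^{h+1}$ directed cycles of length $h+1$. By the directed removal lemma \cite{AS}, a digraph with $N$ vertices and $o(N^{h+1})$ such cycles can be made free of them by deleting $o(N^2)$ arcs. So for small $\eta$ it suffices to delete $\beta|X|^2/(4h+4)$ arcs.

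Each $x\in(X')^h$ with $L(x)\notin S$ gives $|X'|\ge|X|/2$ arc-disjoint cycles with the same labels. Thus in one of the $h+1$ layers its label occurs on at least $|X|/(2h+2)$ deleted arcs. At most $\beta|X|/2$ pairs of a layer and a label have this property. Remove such labels of the first $h$ layers from $X'$ to obtain $C$. Every element of $L(C)\setminus S$ is then such a label of the last layer.
\end{proof}

\paragraph{Bounds and estimates.}
Let $a\ge2k$ and $\theta\ge0$ be real, and let $0\le w\le k$ and $0\le b\le a$ be integers. Comparing factors gives
\begin{equation}\label{eq:binom}
\begin{gathered}
\binom{a}{k-w}\le\Big(\frac{2k}{a}\Big)^w\binom ak,\qquad
\binom{(1+\theta)a}{k-w}\le e^{2\theta k}\binom{a}{k-w},\\
\binom{b}{k-w}\le\Big(\frac ba\Big)^{k-w}\binom{a}{k-w}.
\end{gathered}
\end{equation}

\begin{lem}\label{lem:janson}
For every $\eta>0$ there is $c>0$ such that the following holds for large $N$. Let $A\subseteq[N]$ be $p$-random, where $pN\ge1$, and let $1\le r\le d$ be integers. The probability that $hA$ misses at least $d$ elements of $[\eta N,(h-\eta)N]$ is at most
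\[ (ehN/d)^r\exp\big(-c\min\{rp^hN^{h-1},pN\}\big). \]
\end{lem}
\begin{proof}
Fix an $r$-subset $R$ of the interval, and consider the $h$-subsets of $[N]$ with sum in $R$. The expected number of them inside $A$ is $\mu=\Omega_\eta(rp^hN^{h-1})$. For $1\le i<h$, each $i$-set lies in at most $rN^{h-i-1}$ of them. Janson's inequality gives
\[ \Pr(hA\cap R=\emptyset)\le\exp\Big(-\frac{\mu}{2(1+2^hrp^{h-1}N^{h-2})}\Big)\le\exp\big(-c\min\{rp^hN^{h-1},pN\}\big). \]
There are at most $(ehN/r)^r$ sets $R$. If $d$ elements are missed, then at least $(d/r)^r$ sets $R$ are missed. Now apply Markov's inequality.
\end{proof}

\section{Counting additive relations}\label{sec:relations}

In this section and the next, $Y$ is an $n$-element subset of a torsion-free abelian group, and $k\le\min\{m,n\}$. We write $\mF_s$ for the family of $s$-sets $A\subseteq Y$ with $|L(A)|\le m$, and $\mF=\mF_k$. Our aim is the following bound.

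\begin{lem}\label{lem:rough}
There is $C_0\ge e$, depending only on $L$, such that the following holds. Suppose that \eqref{eq:range2} holds, or that $L=x_1+\dots+x_h$ and $\lambda=m/k\ge2h$ satisfies \eqref{eq:range}. Then for every fixed $\alpha>0$ and all large $k$,
\begin{equation}\label{eq:rough}
|\mF_s|\le(C_0m/s)^s\qquad\text{for all }\alpha k\le s\le k.
\end{equation}
\end{lem}

The proof rests on the growth of high-dimensional sets. Let $L'=u_1x_1+\dots+u_{h-1}x_{h-1}$.

\begin{lem}\label{lem:growth}
Let $X$ be a set of $s$ points in a rational vector space, $d$ of which are linearly independent. Then:
\begin{enumerate}[(a)]
\item $|L(X)|\ge(d/2h)^h$ and $|L'(X)|\ge(d/2h)^{h-1}$;
\item $|L(X)|\ge(d/2)^{1/(2\sigma)}|L'(X)|$;
\item $|L(X)|\ge d|L'(X)|/(12h)$, provided that $d\ge s^{1/3}$ and $s$ is large.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) is trivial if $d<h$. Otherwise, let the variables range over disjoint sets of $\lfloor d/h\rfloor$ of the independent points.

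Put $B=L'(X)$ and $K=|L(X)|/|B|$. Then $2B\subseteq iX-jX$ for some $i,j$ with $i+j\le2\sigma$. Applying \eqref{eq:PR} to the dilate of $X$ by $u_h$ gives $|2B|\le K^{2\sigma}|B|$. By \eqref{eq:MR} we also have $|2B|\ge d|B|/2$. This proves (b).

For (c), let $E$ be the dilate by $u_h$ of the $d$ independent points, and put $j=3h$. Suppose that $|B+E|<d|B|/(4j)$. Consider the bipartite graph between $B$ and $B+E$ in which $b$ is joined to $b+e$ by an edge labelled $e$. Repeatedly delete vertices of $B$ of degree less than $d/2$ and vertices of $B+E$ of degree at most $2j$. Fewer than $d|B|$ edges are lost, so a non-empty graph remains.

Starting from a fixed vertex of $B$ in this graph, take $2j$ steps without repeating a label. There are at least $d/2-2j$ choices for each odd step, and at least one for each even step. By linear independence, the endpoint determines the set of labels of the odd steps. Thus $|B|\ge(d/2-2j)^j/j!=\Omega(s^h)$, which contradicts $|B|\le s^{h-1}$.
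\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rough}]
Put $D=m^{1/h}$ if \eqref{eq:range2} holds, and $D=\lambda^{1/(h-1)}$ otherwise. In both cases
\begin{equation}\label{eq:D}
m\log n=o(k^h),\qquad D\log n=o(k\log D),\qquad\log n=o(k).
\end{equation}
Below, constants in $O(\cdot)$ are independent of $\alpha$ unless indicated.

Let $a=(a_1,\dots,a_s)$ be an ordering of some $A\in\mF_s$, and let $e_1,\dots,e_s$ be the standard basis of $\Q^s$. For $I\in[s]^h$, write $a_I$ and $e_I$ for the corresponding $h$-tuples. A \emph{relation} of $a$ is a vector $L(e_I)-L(e_J)$ such that $L(a_I)=L(a_J)$. If $R$ is spanned by some relations, let $A_R$ be the image of $\{e_1,\dots,e_s\}$ in $\Q^s/R$. The linear map $e_i\mapsto a_i$ vanishes on $R$, so $|A_R|=s$ and $|L'(A_R)|\ge|L'(A)|$.

Let $R(a)$ be the span of all relations of $a$, let $d_0$ be its codimension, and put $m'=|L'(A)|\le m$. Since $|L(A_{R(a)})|=|L(A)|\le m$, Lemma \ref{lem:growth}(a,b) and \eqref{eq:MR} give
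\begin{equation}\label{eq:d0}
1\le d_0\le C_\alpha D\qquad\text{and}\qquad m'/m\le(2/d_0)^{1/(2\sigma)}
\end{equation}
for a constant $C_\alpha\ge1$. Fix $d_0$ and $m'$, which can be done in at most $s^h$ ways, and let $\mT$ be the family of tuples with these parameters. It suffices to show that $|\mT|\le O(m)^s$, since each set has $s!$ orderings.

\paragraph{Guessing relations.}
Define a random vector $v$ as follows. With probability $1/2$, put $v=L(e_I)-L(e_J)$ for uniform $I,J\in[s]^h$. Otherwise put $v=L'(e_I)-L'(e_J)$ for uniform $I,J\in[s]^{h-1}$. A vector of the second kind with $L'(a_I)=L'(a_J)$ is a relation, as one sees by appending the same index to $I$ and $J$.

Let $a\in\mT$, and let $R$ be spanned by relations of $a$ and have codimension $d>d_0$. Put $M=|L(A_R)|$ and $M'=|L'(A_R)|$. We claim that $v$ is a relation outside $R$ with probability at least $1/w$, where $w$ is any of
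\begin{equation}\label{eq:w}
2s^{2h},\qquad 4m\Big(\frac{s^h}{M}\Big)^2\ \text{ if }M\ge2m,\qquad 4m'\Big(\frac{s^{h-1}}{M'}\Big)^2\ \text{ if }M'\ge2m'.
\end{equation}
The first holds because some relation lies outside $R$. For the second, choose $M$ tuples $I$ for which the vectors $L(e_I)$ are distinct modulo $R$. The elements $L(a_I)$ take at most $m$ values. By Cauchy--Schwarz, at least $M^2/m-M\ge M^2/(2m)$ ordered pairs of distinct chosen tuples have the same value, and each such pair gives a relation outside $R$. The third follows in the same way.

Suppose that $w=w_d$ is valid for all $a\in\mT$ and all such $R$ of codimension $d$. Then $s-d_0$ independent copies of $v$ span $R(a)$ with probability at least $\prod_d w_d^{-1}$. Hence there are at most $\prod_dw_d$ different spaces $R(a)$. A tuple $a$ is determined by $R(a)$ and $d_0$ of its coordinates, so
\begin{equation}\label{eq:T}
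|\mT|\le n^{d_0}\prod_{d_0<d\le s}w_d.
\end{equation}
Put $\theta=(4h)^{-h}$, and recall that $\prod_{d\le s}(s/d)\le e^s$.

\paragraph{Case 1: $m'\ge\theta s^{h-1}$.}
Let $d_1=\max\{s^{1/3},24hm/(\theta s^{h-1})\}$. For $d\ge d_1$, Lemma \ref{lem:growth}(c) gives $M\ge\theta ds^{h-1}/(12h)\ge2m$. So $d_0<d_1$, and we may take $w_d=O(m(s/d)^2)$ for $d\ge d_1$. For $d<d_1$ take $w_d=2s^{2h}$. As $d_1\log s=o(s)$, the product in \eqref{eq:T} is at most $O(m)^s$.

It remains to check that $d_0\log n=o(s)$. If $D\ge k^{2/5}$, then $\log n=o(k^{3/5}\log k)$, and $d_1\log n=o(s)$ by \eqref{eq:D}. If $D<k^{2/5}$, then $m\ge\theta s^{h-1}$ forces $h=2$ and $D=m/k$. In that case $d_0\log n=o(s)$ by \eqref{eq:D} and \eqref{eq:d0}.

\paragraph{Case 2: $m'<\theta s^{h-1}$.}
Let $d_1=4hm^{1/h}=o(s)$. By Lemma \ref{lem:growth}(a) we have $d_0<d_1$, and in \eqref{eq:w} we may take $w_d=O(m')$ for $d\ge s/2$, $w_d=O(m(s/d)^{2h})$ for $d_1\le d<s/2$, and $w_d=2s^{2h}$ otherwise. Hence
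\[ |\mT|\le O(m)^s\cdot\Big((m'/m)^{s/4}s^{2hd_1}\Big)\cdot\Big((m'/m)^{s/4}n^{d_0}\Big). \]
The first bracket is at most $e^{o(s)}$. Indeed, if $m\le s^{h-1/2}$ then $d_1\log s=o(s)$, and otherwise $m'/m\le s^{-1/2}$. By \eqref{eq:d0}, the second bracket is at most
\[ 2^s\exp\Big(d_0\log n-\frac{s}{8\sigma}\log d_0\Big). \]
The exponent is convex in $d_0$. By \eqref{eq:D}, it is $o(s)$ at $d_0=1$ and negative at $d_0=C_\alpha D$. So $|\mT|\le O(m)^s$ in this case too.
\end{proof}

\subsection{Consequences of the rough bound}

\begin{definition}
A sequence of triples $(Y,k,m)$ with $k\to\infty$ is \emph{tame} if $k\le m=o(k^h)$ and \eqref{eq:rough} holds for every fixed $\alpha>0$ and all large $k$.
\end{definition}

The parameters of Theorems \ref{thm:typical} and \ref{thm:transfer} are tame. So are all parameters with $k\le|Y|\le m=o(k^h)$, since then $|\mF_s|\le(em/s)^s$. In the rest of this section and in Section \ref{sec:containers}, the parameters are tame and $k$ is large.

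We first note that a large part of a set is rarely confined to a small container determined by the rest of the set.

\begin{lem}\label{lem:small}
For all $\beta,\tau>0$ there is $\delta>0$ such that the following holds. To each $W\subseteq Y$ assign a family $\mQ(W)$ of at most $e^k$ sets, each of size at most $\delta m$. Then at most $(\tau m/k)^k$ sets $A\in\mF$ satisfy $|(A\setminus W)\cap Q|\ge\beta k$ for some $W\subseteq A$ and $Q\in\mQ(W)$.
\end{lem}
\begin{proof}
We may assume that $\beta\le1/3$. Put $u=\lceil\beta k\rceil$ and take $U\subseteq(A\setminus W)\cap Q$ of size $u$. We can choose $A\setminus U\in\mF_{k-u}$, then $W$, then $Q$, then $U$, in at most
\[ (2C_0m/k)^{k-u}\cdot2^k\cdot e^k\cdot\big(e\delta m/(\beta k)\big)^u \]
ways. For small $\delta$ this is at most $(\tau m/k)^k$.
\end{proof}

Call $z\in hA$ a \emph{unique sum} if exactly one multiset of $h$ elements of $A$ has sum $z$.

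\begin{lem}\label{lem:unique}
Let $L=x_1+\dots+x_h$. For all $\kappa,\tau>0$ there is $\eta>0$ such that the following holds for every family $\mZ$ of at most $2^k$ sets. All but $(\tau m/k)^k$ sets $A\in\mF$ have this property: if $x\in A$, $Z\in\mZ$ and $|hA\cap Z|\le\eta m$, then there are at most $\kappa k^{h-1}$ sets $B\in\binom{A\setminus\{x\}}{h-1}$ for which $x+\Sigma B$ lies in $Z$ and is not a unique sum.
\end{lem}
\begin{proof}
Suppose that the property fails for $A$, $x$ and $Z$. For each offending $B$, fix a second representation of $x+\Sigma B$. It omits some $b\in B$, since otherwise its remaining term would be $x$.

Let $W$ contain $x$, and each other element of $A$ independently with probability $1/2$. With probability at least $4^{-h}$ we have $b\notin W$, while $W$ contains $B\setminus\{b\}$ and all terms of the second representation. Put $\beta=4^{-h}\kappa/2$, and fix $W$ for which this happens for at least $2\beta k^{h-1}$ sets $B$. Let
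\[ Q=\Big\{y : x+y+\Sigma B'\in hW\cap Z\text{ for at least }\beta k^{h-2}\text{ sets }B'\in\tbinom{W}{h-2}\Big\}. \]
Double counting gives $|Q|\le\eta m/\beta$. Each $b$ accounts for at most $k^{h-2}$ of our sets $B$, and for fewer than $\beta k^{h-2}$ if $b\notin Q$. Hence $|(A\setminus W)\cap Q|\ge\beta k$. Given $W$, the set $Q$ is determined by $x$ and $Z$, for which there are at most $k2^k\le e^k$ choices. Now apply Lemma \ref{lem:small}.
\end{proof}

\section{Structural containers}\label{sec:containers}

The containers in the next lemma satisfy almost the same constraint as the sets they contain. This is what allows extremal results to be applied to them directly.

\begin{lem}[Container Lemma]\label{lem:container}
Let $(Y,k,m)$ be tame, fix $0<\eps<1/2$ and $\tau>0$, and put $w=\lceil\eps k\rceil$. For large $k$ there is a family $\mP$ of pairs $(W,C)$ of subsets of $Y$ such that:
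\begin{itemize}
\item $|\mP|\le(3C_0m/w)^w$;
\item $|W|=w$ and $|L(C)|\le(1+\eps)m$ for all $(W,C)\in\mP$;
\item all but $(\tau m/k)^k$ sets $A\in\mF$ satisfy $W\subseteq A\subseteq W\cup C$ for some $(W,C)\in\mP$.
\end{itemize}
\end{lem}

The main step is to cover half of any large subfamily of $\mF$.

\begin{lem}\label{lem:half}
In the setting of Lemma \ref{lem:container}, let $\mB\subseteq\mF$ satisfy $|\mB|\ge(\tau m/k)^k$. One can assign to each $F\subseteq Y$ a set $C(F)\subseteq Y$ with $|L(C(F))|\le(1+\eps)m$ so that at least half of all $A\in\mB$ have a subset $F$ with $|F\cup(A\setminus C(F))|\le\eps k$.
\end{lem}
\begin{proof}
Put $\beta=\eps/100$ and $\delta=2^{-h-1}\beta$, and choose constants $\beta,\tau\gg1/M\gg1/K$. Let $t=\lceil(K^2m)^{1/h}\rceil$ and $T=ht$. Note that $T=o(k)$.

\paragraph{Conditioning.}
Choose $A\in\mB$ uniformly, and let $a_1,\dots,a_k$ be a uniformly random ordering of $A$. The conditional entropies $H_i=H(a_{i+1}\mid a_1,\dots,a_i)$ are non-increasing, and their sum is $\log(k!|\mB|)\ge k\log(\tau m/e)$. For $\eps k/8\le s\le k/2$, tameness gives
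\[ sH_s\le\sum_{i<s}H_i\le\log(s!|\mF_s|)\le s\log(C_0m), \]
and therefore also $(k-s)H_s\ge k\log(\tau m/e)-s\log(C_0m)$. So $H_s=\log m+O_\tau(1)$ in this range. Since $T=o(k)$, some $s\le\eps k/4$ satisfies $H_s-H_{s+T}=o(1)$.

Put $F=\{a_1,\dots,a_s\}$. The conditional law of the remaining elements given $a_1,\dots,a_s$ depends only on $F$. Let $\mu=\mu_F$ be the conditional law of $a_{s+1}$, and $\pi=\pi_F$ that of $(a_{s+1},\dots,a_{s+T})$. All marginals of $\pi$ equal $\mu$, so the relative entropy satisfies
\begin{equation}\label{eq:KL}
\E\,\mathrm{KL}(\pi\,\|\,\mu^{\otimes T})=\sum_{0\le i<T}(H_s-H_{s+i})=o(T).
\end{equation}

Split a sequence of length $T$ into $h$ blocks of length $t$. Let $f$ be the number of distinct values $L(y_1,\dots,y_h)$ with $y_j$ taken from the $j$th block, and let $\bar f$ be the mean of $f$ under $\mu^{\otimes T}$. Changing one term changes $f$ by at most $t^{h-1}$, and $\pi$ is supported on the event $f\le m$. If $\bar f>(1+\beta)m$, then McDiarmid's inequality gives
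\[ \mathrm{KL}(\pi\,\|\,\mu^{\otimes T})\ge-\log\mu^{\otimes T}(f\le m)\ge\frac{2\beta^2m^2}{Tt^{2h-2}}=\Omega(T). \]
By \eqref{eq:KL}, this happens with probability $o(1)$ over $F$.

Let $Q=Q(F)=\{x:\mu(x)>M/m\}$, so that $|Q|\le m/M$. Apply Lemma \ref{lem:small} with $\tau/2$ in place of $\tau$. It shows that $|(A\setminus F)\cap Q|<\beta k$ with probability at least $1-2^{-k}$, and hence $\E\,\mu(Q)\le2\beta$. Call $F$ \emph{good} if $\bar f\le(1+\beta)m$ and $\mu(Q)\le1/2$. Then $F$ is good with probability at least $1-5\beta$. For every set $F$ which is not good, put $C(F)=\emptyset$.

\paragraph{The container.}
Fix a good $F$. Let $\nu$ be the restriction of $\mu$ to $Y\setminus Q$, without renormalising, and put $\rho(z)=\nu^{\otimes h}(L=z)$. In a sample from $\mu^{\otimes T}$, let $N_z$ count the choices of one position from each block such that the chosen terms avoid $Q$ and have $L=z$. Then $\E N_z=t^h\rho(z)\ge K^2m\rho(z)$.

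Given that one choice is counted, any other choice is counted with probability at most $M/m$, because it uses a fresh position. At most $ht^{h-1}=o(m)$ choices overlap a given one. Thus $\E N_z^2\le\E N_z(2+\E N_z)$, and Cauchy--Schwarz gives
\[ (1+\beta)m\ge\bar f\ge\sum_z\Pr(N_z>0)\ge\sum_z\frac{K^2m\rho(z)}{2+K^2m\rho(z)}. \]
Consequently $S=\{z:\rho(z)\ge1/(Km)\}$ satisfies
\begin{equation}\label{eq:S}
|S|\le(1+2\beta)m\qquad\text{and}\qquad\sum_{z\notin S}\rho(z)\le2/K.
\end{equation}

Let $U=\{x:\mu(x)<\delta/m\}$. The tuples with first term in $U$ and $L\in S$ have $\nu^{\otimes h}$-measure at most $|S|\delta/m\le2\delta$. So $2^{1-h}\mu(U)\le2\delta+2/K$, which gives $\mu(U)\le\beta$.

The set $X=\{x:\delta/m\le\mu(x)\le M/m\}$ therefore has $\mu(X)\ge1/4$, and so $m/(4M)\le|X|\le m/\delta$. By \eqref{eq:S}, we have $|S|\le8M|X|$, and at most $(2/K)(4M/\delta)^h|X|^h$ tuples in $X^h$ have $L\notin S$. As $K$ is large, Lemma \ref{lem:removal} yields $C(F)\subseteq X$ with
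\[ |X\setminus C(F)|\le\beta m/M\qquad\text{and}\qquad|L(C(F))|\le(1+3\beta)m. \]
In particular $\mu(C(F))\ge1-\mu(Q)-2\beta$.

Averaging over $F$ gives $\Pr(a_{s+1}\notin C(F))\le9\beta$. Thus $|A\setminus(F\cup C(F))|\le18\beta k$ with probability at least $1/2$. As $|F|\le\eps k/4$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:container}]
Apply Lemma \ref{lem:half} repeatedly, each time to the sets not yet covered. Since $|\mF|\le(C_0m/k)^k$, after $O(k)$ rounds fewer than $(\tau m/k)^k$ sets remain. Let $\mP$ consist of all pairs $(W,C(F))$, where $F\subseteq W\in\mF_w$ and $C(\cdot)$ comes from any round. Then $|\mP|\le O(k)2^w(C_0m/w)^w\le(3C_0m/w)^w$. For a covered set $A$, let $W$ be any $w$-subset of $A$ containing $F\cup(A\setminus C(F))$.
\end{proof}

If $a\ge\max\{2k,cm\}$, then \eqref{eq:binom} shows that
\begin{equation}\label{eq:pairs}
|\mP|\binom{a}{k-w}\le\Big(\frac{6C_0}{c\eps}\Big)^w\binom ak\le e^{\phi k}\binom ak,
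\end{equation}
where $\phi=\phi(\eps,c)$ tends to $0$ with $\eps$.

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
For the lower bound, take the subsets of an extremal set. For the upper bound, apply Lemma \ref{lem:container} with $\tau=c$, and put $a=\ex(Y,(1+\eps)m)$. Since $(cm/k)^k\le\binom ak$, inequality \eqref{eq:pairs} gives $|\mF|\le(1+e^{\phi k})\binom ak$. Now let $\eps$ tend to $0$ slowly.
\end{proof}

This proof uses \eqref{eq:range2} only through tameness. Since $|hC|\ge h|C|-h+1$ for $C\subseteq\Z$, with equality for intervals, it also proves the counting statement in Theorem \ref{thm:typical}.

\section{Probability of missing many elements}\label{sec:missing}

From now on $L=x_1+\dots+x_h$ and $\ell=m/h$. In this section $A\subseteq\N$ is $p$-random with $p\le1/2$, and
\[ q=1-p,\qquad g(A)=|\N\setminus hA|,\qquad\omega=p^hm^{h-1}. \]
Note that $e^{-2p}\le q\le e^{-p}$. Theorem \ref{thm:missing} follows from a recursion in $m$, based on the next lemma.

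\begin{lem}\label{lem:early}
There are $c,C>0$ such that the following holds if $m\in\N$ and $\omega\ge C$. Put $A^-=A\cap[\ell/2]$ and $\Delta=c|A^-|(pm)^{h-1}$. Outside an event of probability at most $q^\ell e^{-cpm}$,
\[ g(A)\ge m\qquad\text{implies}\qquad g(A\setminus A^-)\ge m+\Delta\quad\text{and}\quad\Delta\le m/4. \]
\end{lem}
\begin{proof}
Choose constants $1/h\gg1/K\gg\kappa\gg\eta\gg\gamma\gg\eps\gg c$, with $K$ an integer. It suffices to treat sequences with $\omega\to\infty$, and then also $pm\to\infty$. Call an event \emph{negligible} if its probability is at most $q^\ell e^{-\Omega(pm)}$, with an implicit constant independent of $c$ and of the sequence. Put $N=Km$ and $A'=A\cap[N]$.

\paragraph{Large missing sums.}
For $i\ge0$, apply Lemma \ref{lem:janson} to $A\cap[2^{i+1}N]$, with $1/2$ in place of $\eta$ and
\[ d=\Big\lceil\frac{\gamma m}{2(i+1)^2}\Big\rceil,\qquad r=\Big\lceil\frac{(i+1)pN}{2^i\omega}\Big\rceil. \]
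For large $\omega$ we have $r\le d$, and $r=o(pN)$ uniformly in $i$. The minimum in that lemma is at least $(i+1)pN$, and the factor in front is $\exp((i+1)o(pN))$. So $hA$ misses $d$ or more elements of $(2^iN,2^{i+1}N]$ with probability at most $e^{-c'(i+1)pN}$, where $c'>0$ depends only on $h$. Sum over $i$. As $K$ is large, the event that $hA$ misses more than $\gamma m$ integers above $N$ is negligible. So is the event that $k=|A'|$ lies outside $[pN/2,2pN]$.

We may therefore assume that $|hA'|\le m_*:=hN-(1-\gamma)m$. We may also fix $k$, as there are only $O(pm)$ choices. The triple $([N],k,m_*)$ is tame, because $N\le m_*=o(k^h)$. Put $\tau=1/(2eh)$. A family of at most $(\tau m_*/k)^k$ sets of size $k$ contains $A'$ with probability at most $(\tau m_*p/k)^k\le e^{-k}$. So the exceptional families of Lemmas \ref{lem:unique} and \ref{lem:container} give negligible events.

\paragraph{The approximate structure of $A'$.}
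Let $\mP$ be given by Lemma \ref{lem:container}. For any $X\subseteq[N]$ and any $w$-set $W\subseteq[N]$,
\begin{equation}\label{eq:pW}
\Pr(W\subseteq A'\subseteq W\cup X)\le(2p)^wq^{N-|X|},\qquad\text{and}\qquad|\mP|(2p)^w\le e^{\gamma p\ell/2}
\end{equation}
because $\eps$ is small. Thus the pairs with $|C|\le N-(1+\gamma)\ell$ contribute a negligible event. Every other pair satisfies
\[ |hC|\le hN-(1-2\gamma)m\le h|C|+3\gamma m, \]
and hence $|C|\le N-\ell+\gamma m+1$. By Lemma \ref{lem:stability}, $C$ lies in a progression of length $N'=\lceil N-\ell+5\gamma m\rceil$. Its difference is $1$, since $|C|>N/2+1$. So $C\subseteq P=(a,a+N']\subseteq[N]$ for some integer $0\le a\le\ell$.

Condition on $W\subseteq A'\subseteq W\cup P$. Then $A\cap P$ is the union of $W\cap P$ and a $p$-random subset of $P$. Consider the properties
\begin{enumerate}[(i)]
\item $hA$ misses at most $\eta m$ elements of $[ha+\eta m,N]$;
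\item $A$ has at least $pm/(8h^2)$ elements in $I=(\ell,\ell+\ell/(4h)]$.
\end{enumerate}
They fail with conditional probability at most $e^{-c''pm}$, where $c''>0$ depends only on $h$, $K$ and $\eta$. For (i) this is Lemma \ref{lem:janson}, applied to a translate of $P$ with $d=\lceil\eta m\rceil$ and $r=\lceil pm/\omega\rceil$. For (ii) it is Chernoff's bound. Since $q^{N-N'}\le2q^\ell e^{10\gamma pm}$ and $\gamma$ is small, \eqref{eq:pW} shows that we may assume (i) and (ii).

All but $(\gamma+\eta)m$ of the missing sums are now at most $ha+\eta m\le(1+\eta)m$. So $g(A)\ge m$ implies that $|hA\cap[m]|\le3\eta m$.

\paragraph{Unique sums.}
Apply Lemma \ref{lem:unique} to $A'$ with $\mZ=\{[m]\}$. If $x\in A^-$ and $B\in\binom{A\cap I}{h-1}$, then $x+\Sigma B\le m$. By (ii) there are at least $2\kappa k^{h-1}$ such sets $B$. So for each $x$, at least $\kappa k^{h-1}\ge c(pm)^{h-1}$ of them give unique sums. Unique sums from different pairs $(x,B)$ are distinct, and they all lie in $(hA\cap[m])\setminus h(A\setminus A^-)$. Hence $g(A\setminus A^-)\ge g(A)+\Delta$ and $\Delta\le3\eta m$.
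\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:missing}]
For an integer $y\ge0$, the set $A_y=(A\setminus[y])-y$ is a $p$-random subset of $\N$, independent of $A\cap[y]$. Moreover,
\begin{equation}\label{eq:shift}
g(A\setminus[y])=hy+g(A_y).
\end{equation}

For real $x\ge0$, let $G(x)\ge1$ be the maximum of $q^{-m/h}\Pr(g(A)\ge m)$ over integers $0\le m\le x$. Take $c,C$ from Lemma \ref{lem:early}, with $C$ large, and define $m_0$ by $p^hm_0^{h-1}=C$. Let $m\ge m_0$, $y=\lfloor\ell/2\rfloor$ and $\Delta_j=cj(pm)^{h-1}$. By Lemma \ref{lem:early} and \eqref{eq:shift},
\[ \Pr(g(A)\ge m)\le q^\ell e^{-cpm}+\sum_{j:\,\Delta_j\le m/4}\binom yjp^jq^{y-j}\Pr\big(g(A)\ge m+\Delta_j-hy\big). \]
Here $\lceil m+\Delta_j-hy\rceil\le4m/5$, so the last probability is at most $q^{\ell-y}e^{-cj\omega/h}G(4m/5)$. Summing over $j$ gives
\[ q^{-\ell}\Pr(g(A)\ge m)\le e^{b(m)}G(4m/5),\qquad\text{where}\quad b(m)=e^{-cpm}+pm\exp(-cp^hm^{h-1}/h). \]
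The function $b$ is decreasing beyond $m_0$, so $G(5x/4)\le e^{b(x)}G(x)$ for $x\ge m_0$. Trivially $G(m_0)\le q^{-m_0/h}$. As $pm_0\ge1$, we conclude that for every $x$,
\[ \log G(x)\le pm_0+\sum_{i\ge0}b\big((5/4)^im_0\big)=O(pm_0)=O\big(p^{-1/(h-1)}\big). \]

For the lower bound, put $m_1=\lfloor(4p)^{-h/(h-1)}\rfloor\le m$. With probability at least $1/2$ we have $|A\cap[2m_1]|\le4pm_1$. In that case $|hA\cap[2m_1]|\le(4pm_1)^h\le m_1$, so $g(A)\ge m_1$. Using \eqref{eq:shift} with $y=\lceil(m-m_1)/h\rceil$ gives
\[ \Pr(g(A)\ge m)\ge q^y/2\ge q^{m/h}e^{pm_1/h}/4.\qedhere \]
\end{proof}

\section{The typical structure of sets with small iterated sumset}\label{sec:typical}

In this section $Y=[n]$.

\begin{proof}[Proof of Theorem \ref{thm:typical}]
The counting statement was proved in Section \ref{sec:containers}. Fix $0<\xi<1/(10h)$. We show that all but $o(|\mF|)$ sets in $\mF$ lie in a progression of length $(1+3\xi)\ell$. Choose constants $\xi\gg\kappa\gg\eta\gg\gamma\gg\eps$. Since $|\mF|\ge\binom{\lfloor\ell\rfloor}{k}\ge\frac12\binom\ell k$, we may discard any $e^{-\Omega(k)}\binom\ell k$ sets. This includes the exceptional families of Lemmas \ref{lem:unique} and \ref{lem:container} for $\tau=1/(eh)$.

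\paragraph{A progression containing most of $A$.}
Let $\mP$ be given by Lemma \ref{lem:container}. By \eqref{eq:binom} and \eqref{eq:pairs}, we may discard the sets covered by pairs with $|C|\le(1-\gamma)\ell$. Every other pair has $|hC|\le h|C|+2\gamma m$ and $|C|\le(1+\eps)\ell+1$. By Lemma \ref{lem:stability}, $C$ lies in a progression $P$ of length $N=\lceil(1+3h\gamma)\ell\rceil$. We take the first term and the difference of $P$ in $[n]$, so at most $n^2$ progressions occur. For a given $P$, apply the affine map which takes $P$ to $[N]$, and regard $A$ as a set of rationals.

Put $J=[\eta N,(h-\eta)N]$ and $r=\lceil m/k^{h-1}\rceil$. By \eqref{eq:range} we have $r\log n=o(k)$. We may assume that
\begin{enumerate}[(i)]
\item every interval $I\subseteq[N]$ with $|I|\ge\eta N$ contains at least $k|I|/(2N)$ elements of $A$;
\item $h(A\cap[N])$ misses fewer than $r$ elements of $J$.
\end{enumerate}
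Indeed, $A\setminus W$ is a $(k-w)$-subset of $[N]$. By Chernoff's bound and Lemma \ref{lem:janson} with $d=r$, a $p$-random subset of $[N]$ with $p=(k-w)/N$ fails (i) or (ii) with probability $e^{-\Omega_\eta(k)}$. It has size exactly $k-w$ with probability at least $1/(N+1)$, so the same bound holds for a uniform $(k-w)$-subset. Both properties are preserved by adding elements. By \eqref{eq:binom} and \eqref{eq:pairs}, the number of sets $A$ which fail is therefore at most
\[ e^{-\Omega_\eta(k)}|\mP|\binom{N}{k-w}\le e^{-\Omega_\eta(k)+O(\gamma k)}\binom\ell k. \]

\paragraph{The cost of outliers.}
Let $A_0=A\cap[-\xi N,(1+\xi)N]$, a set of integers, and put $j=|A\setminus A_0|$. If $j=0$, then $A$ lies in a progression of length $(1+3\xi)\ell$. So suppose that $j\ge1$.

By (ii), $|hA\setminus J|\le m-|J|+r\le3\eta m$. Apply Lemma \ref{lem:unique}, where $\mZ$ consists of the complements of the sets $J$, in the original coordinates, for the at most $n^2\le2^k$ progressions $P$. Let $x\in A\setminus A_0$. If $x<-\xi N$, let $I_x$ consist of the first $\lfloor\xi N/h\rfloor$ elements of $[N]$. Otherwise let it consist of the last $\lfloor\xi N/h\rfloor$ elements.

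For every $B\in\binom{A\cap I_x}{h-1}$, the sum $x+\Sigma B$ is negative, or larger than $hN$, or not an integer. In each case it lies outside $J$. By (i) there are at least $2\kappa k^{h-1}$ such sets $B$, so at least $\kappa k^{h-1}$ of them give unique sums. Unique sums from different pairs $(x,B)$ are distinct, and none lies in $hA_0$. Thus
\begin{equation}\label{eq:slack}
|hA_0|\le m-\Delta,\qquad\text{where }\Delta=\kappa jk^{h-1}\le m.
\end{equation}

\paragraph{Stretching.}
Put $t=\lfloor\Delta/(2h)\rfloor$, $I=(N/3,2N/3]$ and $I^*=(N/3,2N/3+t]$. Let $E=A_0\setminus I$, and obtain $E^*$ from $E$ by adding $t$ to each element larger than $2N/3$. We claim that
\begin{equation}\label{eq:stretch}
|h(E^*\cup M)|\le m\qquad\text{for every }M\subseteq I^*.
\end{equation}
All elements of $E^*\cup M$ lie in $[-\xi N,(1+\xi)N+t]$. Since $h\xi+\eta<1/3$, a sum below $\eta N$ uses only elements to the left of $I^*$, so it belongs to $hA_0\setminus J$. Similarly, a sum above $(h-\eta)N+ht$ uses only elements to the right of $I^*$, so it is the shift by $ht$ of an element of $hA_0$ above $J$. There are $|J|+ht$ integers in between. By (ii) and \eqref{eq:slack},
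\[ |h(E^*\cup M)|\le|hA_0\setminus J|+|J|+ht\le|hA_0|+r+ht\le m-\Delta/2+r. \]
As $r=o(k)=o(\Delta)$, this proves \eqref{eq:stretch}.

Fix $P$ and $j$, and let $E$ range over the sets which arise as above. By (i), $k_E:=k-j-|E|=|A\cap I|\ge k/7$. The number of possible sets $A_0$ is at most $\sum_E\binom{|I|}{k_E}$.

The interval $[-\xi N,(1+\xi)N+t]$ has at most $2\ell\le n$ elements, so one fixed translation maps it into $[n]$. By \eqref{eq:stretch}, the sets $E^*\cup M$ with $|M|=k_E+j$ then become distinct members of $\mF$. Using $t-j\ge\Delta/(4h)$ and $|I|\le\ell$, we get
\[ |\mF|\ge\sum_E\binom{|I|+t}{k_E+j}\ge\sum_E\binom{|I|+t-j}{k_E}\ge\Big(1+\frac{\Delta}{4m}\Big)^{k/7}\sum_E\binom{|I|}{k_E}. \]
So there are at most $e^{-k\Delta/(56m)}|\mF|$ possible sets $A_0$. There are at most $n^j$ choices for $A\setminus A_0$. Hence the number of remaining sets with $j\ge1$ is at most
\[ n^2\sum_{j\ge1}n^j\exp\Big(-\frac{\kappa jk^h}{56m}\Big)|\mF|=o(|\mF|), \]
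because $m\log n=o(k^h)$.
\end{proof}

It remains to show that both conditions in \eqref{eq:range} are needed. The second construction below extends that of Morris for $h=2$.

\begin{proof}[Proof of Proposition \ref{prop:optimal}]
At most $n^2(2e\ell/k)^k$ of the $k$-subsets of $[n]$ lie in a progression of length $2\ell$. It therefore suffices to show that $|\mF|\ge n^2(2e^2\ell/k)^k$.

Suppose first that $\lambda^{1/(h-1)}\log n\ge Ck\log\lambda$. Put $j=\lfloor\lambda^{1/(h-1)}/(2h^2)\rfloor$, so that $8\le j\le k/2$. Let $A$ consist of $[k-j]$ and any $j$ elements of $(k,n]$. Then
\[ |hA|\le j^h+\sum_{i<h}j^ihk\le2h^2j^{h-1}k\le m. \]
Hence $|\mF|\ge(n/2j)^j\ge n^{j/2}\ge n^2n^{j/4}\ge n^2\lambda^{Ck/(16h^2)}$, which is enough.

Otherwise $\lambda\log n\ge Ck^{h-1}$. We must have $\lambda>16k^{h-2}$, since if not, then $\log n\ge Ck/16$ and the first case applies. Put $j=\lfloor\lambda/(2k^{h-2})\rfloor$, so that again $8\le j\le k/2$. Let $A$ consist of any $k-j$ elements of $[\ell/2]$ and any $j$ elements of $(m,n]$. Then $|hA|\le m/2+jk^{h-1}\le m$, and so
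\[ |\mF|\ge\Big(\frac{n}{2j}\Big)^j\Big(\frac{\ell}{3k}\Big)^{k-j}\ge n^{j/2}\Big(\frac{\ell}{3k}\Big)^k\ge n^2e^{Ck/16}\Big(\frac{\ell}{3k}\Big)^k. \]
This is enough when $C$ is large.
\end{proof}

\end{document}
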